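\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\git}{/\!\!/}
\newcommand{\Mt}{\widetilde{M}}

\title{Betti numbers of the GIT moduli space of genus four curves via the stable locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fortuna's theorem on the intersection Betti numbers of the GIT quotient of $(3,3)$ curves on $\PP^1\times\PP^1$ and the Betti numbers of its Kirwan blow-up. Non-stable points have codimension at least four, both in the parameter space and in the projectivised normal spaces to the centres of the blow-up. This reduces the computation to one excision lemma and two Gysin sequences, and no unstable locus has to be stratified.
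\end{abstract}
\maketitle

\section{Introduction}

A general curve of genus four is canonically embedded as a curve of bidegree $(3,3)$ on a smooth quadric. The moduli space $M_4$ is therefore birational to the nine-dimensional projective variety
\[ M:=\PP H^0(\PP^1\times\PP^1,\calO(3,3))\git\mathrm{Aut}(\PP^1\times\PP^1). \]
By work of Fedorchuk \cite{Fed12}, this is the last non-trivial space in the Hassett-Keel program for $\overline{M_4}$; the steps leading to it are described in \cite{CMJL14}. The rational cohomology of $M_4$ and of $\overline{M_4}$ was found in \cite{Tom05} and \cite{BT07}. For $M$, and for its partial desingularization $\pi:\Mt\to M$ in the sense of Kirwan \cite{Kir85}, one has the following result of Fortuna, of which we give a new proof.

\begin{theorem}[\cite{For21}]\label{thm:main}
The groups $IH^i(M,\QQ)$ and $H^i(\Mt,\QQ)$ are zero for odd $i$. For even $i$ their dimensions are:
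\begin{center}
\begin{tabular}{r|cccccccccc}
$i$&0&2&4&6&8&10&12&14&16&18\\ \hline \rule{0pt}{2.5ex}
$\dim IH^i(M,\QQ)$&1&1&2&2&3&3&2&2&1&1\\ \rule{0pt}{2.5ex}
$\dim H^i(\Mt,\QQ)$&1&4&7&11&14&14&11&7&4&1
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{For21} follows Kirwan's method (\cite{Kir84}, \cite{Kir85}, \cite{Kir86}). It determines the equivariant series of eleven unstable strata, and then a main term, an extra term and a blow-down term for each of three centres. One of the blow-down terms requires the whole procedure to be repeated for an auxiliary eight-dimensional quotient.

We start instead from the stable locus $M^s$, which is open in both $M$ and $\Mt$, and use none of these formulae. By duality only the degrees $i\leq 9$ matter. A single excision lemma computes the cohomology in low degrees of $M^s$ and of the stable parts of all the exceptional fibres. Adding the exceptional divisors to $M^s$ gives the second row of the table, and purity takes care of the borderline degrees $8$ and $9$. The first row needs no further computation of series, because $IH^i(M)\cong H^i(M^s)$ for $i\leq 8$. Besides basic GIT and the construction of $\Mt$, we use Deligne's weights and the Decomposition Theorem.

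Several of the ideas have earlier sources. The polystable curves were classified in \cite{Fed12} and \cite{CMJL14}, and the centres of the blow-up were identified in \cite{For21}; we reprove what we need. Discarding loci of high codimension by Poincar\'e duality is done, within Kirwan's method, in \cite{CMGHL} and \cite{For21}. Recovering the cohomology of a compactification from its boundary and the pure cohomology of its interior is familiar from $\overline{M}_{g,n}$ (see \cite{AC98}, \cite{CLP}). Bunnett \cite{Bun26} has recently treated a weighted version of the auxiliary quotient above by Kirwan's method. He meets the same fibre polynomial as our (\ref{eq:fibre}), and in a subsequent wall crossing he combines the support condition with compactly supported cohomology, as we do in \S\ref{sec:ih}. There are also general theories which describe the intersection cohomology of suitably symmetric quotients directly (\cite{Kie04}, \cite{BDIKP}). We do not use them.

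In \S\ref{sec:git} we describe the non-stable and the polystable curves, and in \S\ref{sec:blow} the Kirwan blow-up. The excision lemma is proved and applied in \S\ref{sec:stable}. The two rows of Theorem \ref{thm:main} are obtained in \S\ref{sec:coh} (Theorem \ref{thm:coh}) and \S\ref{sec:ih} (Theorem \ref{thm:ih}).

\subsection*{Notation and conventions}
Varieties are complex and cohomology has rational coefficients. We write $b_i(Y)=\dim H^i(Y)$ and $P_t(Y)=\sum b_i(Y)t^i$, and $W_\bullet$ for the weight filtration. An \emph{orbifold} is an equidimensional variety with finite quotient singularities; it satisfies Poincar\'e duality. The stabiliser of $x$ in $G$ is $G_x$, with identity component $G_x^0$. Stable points have finite stabilisers by definition. Thus, if a reductive group $H$ acts on a smooth variety $Y$, then $Y^s/H$ is an orbifold and $H^*(Y^s/H)=H^*_H(Y^s)$. A semistable point is \emph{strictly polystable} if its orbit is closed in the semistable locus and its stabiliser is infinite. Such a stabiliser is reductive.

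\section{Background on GIT for $(3,3)$ curves}\label{sec:git}

Put $V=H^0(\PP^1\times\PP^1,\calO(3,3))$ and $X=\PP(V)\cong\PP^{15}$. Then $M=X\git G$, where $G=(\SL_2\times\SL_2)\rtimes\langle\tau\rangle$ and the involution $\tau$ exchanges the two factors. Under the diagonal torus $T$ the monomial $x_0^ax_1^{3-a}y_0^by_1^{3-b}$ has weight $(i,j)=(2a-3,2b-3)$.

\begin{lemma}\label{lem:nonstable}
The curves with a point of multiplicity at least three form an irreducible subvariety $\Delta\subset X$ of codimension $4$. The set $X\smallsetminus X^s$ is the union of $\Delta$ and a closed set of codimension at least $5$.
\end{lemma}

\begin{proof}
By the Hilbert-Mumford criterion \cite[Theorem 2.1]{MFK94}, a form is non-stable if and only if some $G$-translate has all its weights in a half-plane $ri+sj\geq0$, with $r\geq s\geq0$ and $r>0$. If $r<3s$, the weights in this half-plane are among the ten with $i+j\geq0$. If $r\geq3s$, they are among the nine with $3i+j\geq0$. Hence $X\smallsetminus X^s=G\cdot\PP^9\cup G\cdot\PP^8$ for the two corresponding linear subspaces. Both subspaces are preserved by a Borel subgroup, which has codimension two in $G$, so the two sets are closed, of dimension at most $11$ and $10$.

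The subspace $\PP^9$ consists of the curves of multiplicity at least three at $x_0=y_0=0$. So $G\cdot\PP^9=\Delta$ is the image of a $\PP^9$-bundle over $\PP^1\times\PP^1$. The fibre over the reduced curve $x_0^3y_1^3+x_1^3y_0^3$ is finite and non-empty, whence $\dim\Delta=11$.
\end{proof}

Let $R=\{(\diag(\lambda,\lambda^{-1}),\diag(\lambda,\lambda^{-1}))\}\subset T$, and put $u=x_0y_1$, $v=x_1y_0$. Then $Z:=\PP(V^R)$ is the space of binary cubics in $u,v$. Let $Z^{ss}\subset Z$ consist of the cubics divisible by neither $u^2$ nor $v^2$, and set
\[ C=(u-v)^3,\qquad A=x_0x_1(x_0y_1^3+x_1y_0^3). \]
Adapting the terminology of \cite{For21}, we call the points of $G\cdot C$ \emph{triple conics}, the other points of $G\cdot Z^{ss}$ \emph{D-curves}, and the points of $G\cdot A$ \emph{A-curves}. Let $\sigma\in G$ lift the automorphism $x_0\leftrightarrow y_1$, $x_1\leftrightarrow y_0$. It acts on $R$ by inversion and \emph{fixes $Z$ pointwise}. We call a group \emph{dihedral} if its identity component is $\CC^*$ and some element acts on that component by inversion.

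\begin{lemma}\label{lem:poly}
The strictly polystable points of $X$ are the triple conics, the D-curves and the A-curves. The group $G_C^0$ is the diagonal $\SL_2$, and the D-curves and A-curves have dihedral stabilisers.
\end{lemma}

\begin{proof}
Up to translation, a strictly polystable point is fixed by a one-parameter subgroup $(r,s)$ as above. By semistability its weights lie on the line $ri+sj=0$, and on both sides of the origin. So $r=s$ or $r=3s$, and the point lies in $Z^{ss}$ or in $T\cdot A$. Conversely, such a form has a closed $T$-orbit in $V$, and it is fixed by a subtorus whose normaliser has identity component $T$. Luna's criterion \cite{Lun75} says that a vector fixed by a reductive subgroup has a closed $G$-orbit if and only if its orbit under the normaliser of that subgroup is closed. Hence these points are polystable.

The $T$-fixed points of $X$ are monomials, which are unstable. So for strictly polystable $x$ the reductive group $G_x^0$ has rank one: it is a torus, a factor $\SL_2$, or a conjugate of the diagonal $\SL_2$. A factor fixes no non-zero vector of $V$. Under the diagonal we have
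\begin{equation}\label{eq:CG}
V=V_6\oplus V_4\oplus V_2\oplus V_0,\qquad V_d:=\mathrm{Sym}^d\CC^2,
\end{equation}
and $V_0$ is spanned by $C$. Thus $G_x^0\cong\CC^*$ unless $x$ is a triple conic. This torus is inverted by $\sigma$ if $x\in Z^{ss}$, and by a lift of $x_0\leftrightarrow x_1$, $y_0\leftrightarrow y_1$ if $x=A$.
\end{proof}

Consequently $\Sigma:=M\smallsetminus M^s$ is the disjoint union of the point $[A]$ and the image $S$ of $Z^{ss}$.

\begin{lemma}\label{lem:S}
The variety $S$ is an irreducible surface homeomorphic to $\PP(1,1,2)$.
\end{lemma}

\begin{proof}
If $x$ and $gx$ lie in $Z^{ss}$, then $R$ and $gRg^{-1}$ are maximal tori of $G_{gx}$. They are conjugate in $G_{gx}$, so $g$ can be chosen in the normaliser $\langle T,\sigma,\tau\rangle$ of $R$. As $\sigma$ acts trivially on $Z$, the morphism of projective varieties $Z\git\langle T,\tau\rangle\to S$ is bijective, hence a homeomorphism. The $T$-invariants of $\sum a_ku^{3-k}v^k$ are generated by $a_0a_3$, $a_1a_2$, $a_0a_2^3$ and $a_1^3a_3$. The involution $\tau$ fixes the first two and exchanges the last two, whose product is $(a_0a_3)(a_1a_2)^3$. So the invariant ring is $\CC[a_0a_3,\,a_1a_2,\,a_0a_2^3+a_1^3a_3]$, with degrees $2,2,4$.
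\end{proof}

\section{Kirwan blow-up}\label{sec:blow}

\subsection{General setting}
We recall the construction from \cite[\S\S3--7]{Kir85}; see also \cite{Rei89}. Let $Y$ be $X^{ss}$, or the variety produced by an earlier step. Let $B\subset Y$ be the set of strictly polystable points whose stabiliser has the largest dimension. It is a smooth closed subvariety, and we denote its normal bundle by $\calN$. Blow up $B$, linearise by a high power of the old polarisation twisted by minus the exceptional divisor, and let $Y'$ be the semistable locus. Then:
\begin{enumerate}[(K1)]
\item For $x\in B$, the group $G_x^0$ fixes no non-zero vector of $\calN_x$.
\item There is an induced morphism of projective varieties $Y'\git G\to Y\git G$. Over the complement of $B/G$, both this morphism and $Y'\to Y$ are isomorphisms. The preimage of $B/G$ is $(Y'\cap\PP\calN)\git G$.
\item The set $Y'\cap\PP\calN_x$ is the semistable locus for the linear action of $G_x$ on $\calN_x$. In particular the fibre over $[x]$ is $\PP\calN_x\git G_x$.
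\end{enumerate}
Each step lowers the largest dimension of a stabiliser. The \emph{Kirwan blow-up} is the quotient reached when all stabilisers are finite.

\subsection{The case of $(3,3)$ curves}\label{subsec:centres}
By Lemma \ref{lem:poly} the first centre is $G\cdot C$. Write $X_1$ for the resulting semistable locus and $M_1=X_1\git G$. By (\ref{eq:CG}) we have $T_CX=V_6\oplus V_4\oplus V_2$. The tangent space to the orbit is $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)/\mathfrak{sl}_2=V_2$, so
\[ \calN_C=V_6\oplus V_4. \]
As in Lemma \ref{lem:poly}, the strictly polystable points of $\PP\calN_C$ are the $G_C$-translates of the points of the line $L=\PP(\calN_C^R)$. The points of $L$ have connected stabiliser $R$, because $\SL_2$ fixes no non-zero vector of $\calN_C$. Now $T_CZ=(T_CX)^R$ surjects onto $\calN_C^R$. Hence $L$ lies in the strict transform of $Z^{ss}$, and $\sigma$ fixes it pointwise.

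It follows that all strictly polystable points of $X_1$ have dihedral stabilisers, and so one more step produces $\Mt$. Its centre is the disjoint union of $B_A=G\cdot A$ and of the closure $B_D=\{\text{D-curves}\}\cup G\cdot L$ of the locus of D-curves. (In \cite{For21} they are blown up one after the other, which amounts to the same.) The orbits in the centre have dimension $5$, and $S_1:=B_D/G$ is the strict transform of $S$. Therefore
\begin{equation}\label{eq:ranks}
\operatorname{codim}B_D=8,\qquad\operatorname{codim}B_A=10.
\end{equation}

The surface $S_1$ is the disjoint union of $S\smallsetminus[C]$ and the image of $L$. By conjugacy of maximal tori, as in Lemma \ref{lem:S}, this image is homeomorphic to the quotient of $L$ by the finite group $N_{G_C}(R)/R$, that is, to $\PP^1$. By Lemma \ref{lem:S}, the group $H^i_c(S\smallsetminus[C])$ is $\QQ$ for $i=2,4$ and zero otherwise. Hence
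\begin{equation}\label{eq:S1}
P_t(S_1)=1+2t^2+t^4.
\end{equation}

\section{Cohomology of the stable loci}\label{sec:stable}

\subsection{General setting}
Let a reductive group $H$ act linearly on $P=\PP^n$, with $n\geq4$, and let $h\in H^2_H(P)$ be the first Chern class of $\calO(1)$. Restriction gives a graded homomorphism
\[ \kappa:H^*(BH)[h]\longrightarrow H^*_H(P^s)=H^*(P^s/H). \]

\begin{lemma}\label{lem:excision}
Suppose that $\Theta=P\smallsetminus P^s$ has codimension at least $4$, and that $H$ permutes transitively its components of codimension $4$, if there are any.
\begin{enumerate}[(i)]
\item The map $\kappa$ is bijective in degrees at most $7$.
\item If $\Theta$ has codimension $4$, then $\kappa$ has a one-dimensional kernel in degree $8$.
\item In each degree $i$, the image of $\kappa$ is $W_iH^i(P^s/H)$. It is zero for odd $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H^*(BH)$ embeds in the cohomology of the classifying space of a maximal torus, and $H^*_H(P)$ is free over it on $1,h,\dots,h^n$. So $H^*_H(P)$ is pure, vanishes in odd degrees, and agrees with $H^*(BH)[h]$ in degrees at most $8$. Consider the exact sequence
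\[ H^i_{H,\Theta}(P)\to H^i_H(P)\to H^i_H(P^s)\to H^{i+1}_{H,\Theta}(P)\to H^{i+1}_H(P). \]
Cohomology with supports in $\Theta$ vanishes below degree $8$. In degree $8$ it is the space of $H$-invariant linear combinations of the components of codimension $4$, so it is spanned by their sum. If there are such components, this sum has positive degree; it is then non-zero in $H^8(P)$, and a fortiori in $H^8_H(P)$. Thus $H^8_{H,\Theta}(P)\to H^8_H(P)$ is injective, which proves (i) and (ii).

In any bounded range of degrees, $H^*_H(P)\to H^*_H(P^s)$ is the restriction from a smooth variety, an algebraic approximation of the Borel construction \cite{EG98}, to a dense open subset. For a smooth variety, $W_iH^i$ is the image of $H^i$ of any smooth compactification \cite[3.2.17]{Del71}. Such a restriction is therefore surjective on $W_iH^i$, and (iii) follows.
\end{proof}

\subsection{The case of $(3,3)$ curves}
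The same polynomial appears in every application of the lemma:
\[ Q(t):=1+t^2+2t^4+2t^6. \]

\begin{prop}\label{prop:Ms}
We have $P_t(M^s)\equiv Q(t)\bmod t^8$. Moreover $\dim W_8H^8(M^s)=3$ and $W_9H^9(M^s)=0$.
\end{prop}

\begin{proof}
The ring $H^*(BG)$ consists of the symmetric polynomials in two classes of degree $4$. Hence $H^*(BG)[h]$ is a polynomial ring on generators of degrees $2$, $4$ and $8$, with Hilbert series $Q(t)+4t^8+\cdots$. By Lemma \ref{lem:nonstable}, all three parts of Lemma \ref{lem:excision} apply to $X$.
\end{proof}

Let $p\in H^4(BG)$ be the second Chern class of the representation $V$. We use the same letter for its pull-backs.

\begin{prop}\label{prop:fibres}
Let $x$ be $C$ or a point of $B_D\sqcup B_A$, and put $F_x=(\PP\calN_x)^s/G_x$. The classes
\begin{equation}\label{eq:basis}
1,\quad h,\quad h^2,\quad p,\quad h^3,\quad hp
\end{equation}
form a basis of $H^{\leq7}(F_x)$, so that $P_t(F_x)\equiv Q(t)\bmod t^8$. For $x\in B_D\sqcup B_A$ we have $F_x=\PP\calN_x\git G_x$.
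\end{prop}

\begin{proof}
In each case $G_x$ has a maximal torus $\CC^*$ which is inverted by some element of $G_x$. So $H^*(BG_x)$ is contained in the subring $\QQ[z^2]$ of $H^*(B\CC^*)=\QQ[z]$. The weights $w$ of this torus on $V$ have sum zero and do not all vanish, so $p$ restricts to $-\frac12\sum w^2z^2\neq0$. Thus $H^*(BG_x)=\QQ[p]$, and it remains to check the hypothesis of Lemma \ref{lem:excision}.

A point of $\PP\calN_C=\PP(V_6\oplus V_4)\cong\PP^{11}$ is non-stable if and only if the sextic and the quartic vanish at a common point, to orders at least $3$ and $2$ respectively. These points form the image of a $\PP^6$-bundle over $\PP^1$, which is irreducible of codimension at least $4$.

In the other cases $G_x$ is dihedral. By (K1), $\calN_x=\calN^+\oplus\calN^-$ is the sum of its parts of positive and negative weight, and an element inverting $G_x^0$ exchanges the two. The non-stable locus is $\PP\calN^+\sqcup\PP\calN^-$, and all its points are unstable. By (\ref{eq:ranks}) its two components have codimension $4$ if $x\in B_D$, and $5$ if $x\in B_A$.
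\end{proof}

\section{Cohomology of the Kirwan blow-up}\label{sec:coh}

In this section we prove the following statement.

\begin{theorem}\label{thm:coh}
We have $b_8(M^s)=3$ and
\[ P_t(\Mt)=1+4t^2+7t^4+11t^6+14t^8+14t^{10}+11t^{12}+7t^{14}+4t^{16}+t^{18}. \]
\end{theorem}

\subsection{General setting}
We pass from $M^s$ to $\Mt$ by adding divisors.

\begin{lemma}\label{lem:gysin}
Let $U$ be an orbifold and $E\subset U$ a divisor which is itself an orbifold. Suppose that $E$ and $U\smallsetminus E$ have no odd cohomology in degrees at most $7$. Then $H^i(U)\to H^i(U\smallsetminus E)$ is injective for odd $i\leq9$, and it is surjective with kernel $H^{i-2}(E)$ for even $i\leq8$.
\end{lemma}

\begin{proof}
The Poincar\'e dual of the long exact sequence with compact supports is the Gysin sequence
\[ H^{i-1}(U\smallsetminus E)\to H^{i-2}(E)\to H^i(U)\to H^i(U\smallsetminus E)\to H^{i-1}(E). \]
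The second term vanishes for odd $i\leq9$, and the outer terms vanish for even $i\leq8$.
\end{proof}

\subsection{The exceptional divisors}
Let $E_D$ and $E_A$ be the preimages in $\Mt$ of $S_1$ and $[A]$, and put $M_1^s=X_1^s/G$. By (K2), (K3) and \S\ref{subsec:centres} we have open inclusions of orbifolds $M^s\subset M_1^s\subset\Mt$, with
\[ M_1^s\smallsetminus M^s=F_C,\qquad\Mt\smallsetminus M_1^s=E_D\sqcup E_A. \]
These complements are quotients of smooth divisors consisting of stable points, so they are orbifolds of dimension $8$. Proposition \ref{prop:fibres} describes $F_C$ and $E_A=F_A$, so only $E_D$ is left.

\begin{prop}\label{prop:ED}
We have $P_t(E_D)\equiv(1+2t^2+t^4)\,Q(t)\bmod t^8$.
\end{prop}

\begin{proof}
This is the Leray-Hirsch argument for the proper map $f:E_D\to S_1$, whose fibres are the $F_x$ with $x\in B_D$. The classes $h$ and $p$ are defined globally, in $H^*_G((\PP\calN|_{B_D})^s)=H^*(E_D)$. So the six classes (\ref{eq:basis}) give a morphism of complexes on $S_1$,
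\[ \QQ\oplus\QQ[-2]\oplus\QQ[-4]^{\oplus2}\oplus\QQ[-6]^{\oplus2}\longrightarrow Rf_*\QQ. \]
By proper base change and Proposition \ref{prop:fibres}, the cohomology sheaves of its cone vanish in degrees at most $7$. It therefore induces an isomorphism on hypercohomology in those degrees, and we conclude by (\ref{eq:S1}).
\end{proof}

\subsection{Cohomology of $\Mt$}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
By Propositions \ref{prop:Ms} and \ref{prop:fibres}, Lemma \ref{lem:gysin} applies to $F_C\subset M_1^s$. In particular $M_1^s$ has no odd cohomology in degrees at most $7$. By Propositions \ref{prop:fibres} and \ref{prop:ED}, the lemma then applies to $E_D\sqcup E_A\subset\Mt$.

It follows that $H^i(\Mt)\to H^i(M^s)$ is surjective for $i=8$ and injective for $i=9$. Since $\Mt$ is projective, $H^i(\Mt)$ has weights at most $i$ \cite[8.2.4]{Del74}, so the image lies in $W_iH^i(M^s)$. Proposition \ref{prop:Ms} now gives $b_8(M^s)=3$ and $H^9(\Mt)=0$. Adding the kernels in Lemma \ref{lem:gysin}, we find modulo $t^{10}$
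\begin{align*}
P_t(\Mt)\equiv{}&1+t^2+2t^4+2t^6+3t^8 \tag{$M^s$}\\
&+t^2+t^4+2t^6+2t^8 \tag{$F_C$}\\
&+t^2+3t^4+5t^6+7t^8 \tag{$E_D$}\\
&+t^2+t^4+2t^6+2t^8 \tag{$E_A$}\\
={}&1+4t^2+7t^4+11t^6+14t^8.
\end{align*}
Poincar\'e duality on the projective orbifold $\Mt$ gives the remaining coefficients.
\end{proof}

\section{Intersection cohomology of $M$}\label{sec:ih}

\begin{theorem}\label{thm:ih}
We have $IH^i(M)\cong H^i(M^s)$ for $i\leq8$, and $IH^9(M)=0$. Consequently
\[ \sum_i t^i\dim IH^i(M)=1+t^2+2t^4+2t^6+3t^8+3t^{10}+2t^{12}+2t^{14}+t^{16}+t^{18}. \]
\end{theorem}

\subsection{General setting}
Let $\calI$ be the intersection complex of $M$, normalised so that $\calI|_{M^s}$ is $\QQ$ in degree zero. Then $\calI[9]$ is Verdier self-dual, and the support condition reads
\begin{equation}\label{eq:support}
\dim\supp\calH^j(\calI)<9-j\qquad\text{for }j>0,
\end{equation}
where the empty set has dimension $-\infty$. The map $\pi:\Mt\to M$ is projective, its source is an orbifold, and it is an isomorphism over $M^s$. The Decomposition Theorem \cite[6.2.5]{BBD82} thus gives
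\begin{equation}\label{eq:DT}
R\pi_*\QQ\cong\calI\oplus\calK,
\end{equation}
where $\calK$ is a sum of shifted simple perverse sheaves supported on $\Sigma$. Since $R\pi_*\QQ[9]$ and $\calI[9]$ are self-dual, so is $\calK[9]$.

\subsection{The intersection complex along the boundary}

\begin{lemma}\label{lem:boundary}
We have $\mathbb{H}^i(\Sigma,\calI|_\Sigma)=0$ for $i\geq9$.
\end{lemma}

\begin{proof}
A constructible sheaf on a projective variety of dimension $d$ has no cohomology above degree $2d$. By the hypercohomology spectral sequence, it is enough to show that
\[ j+2\dim\supp\calH^j(\calI|_\Sigma)\leq8\qquad\text{for all }j. \]
This holds for $j\leq4$ because $\dim\Sigma=2$, and for $j\geq8$ by (\ref{eq:support}).

The fibre of $\pi$ over a point of $S\smallsetminus[C]$ is $F_x$ for a D-curve $x$. It is a projective orbifold of dimension $6$, so Proposition \ref{prop:fibres} and Poincar\'e duality give
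\begin{equation}\label{eq:fibre}
P_t(F_x)=1+t^2+2t^4+2t^6+2t^8+t^{10}+t^{12}.
\end{equation}
By (\ref{eq:DT}), the sheaves $\calH^5(\calI)$ and $\calH^7(\calI)$ are therefore supported on $\{[C],[A]\}$. This settles $j=5$ and $j=7$.

For $j=6$ we must show that $\calH^6(\calI)$ vanishes at a general point of $S$. Restrict to a smooth dense open subset of $S\smallsetminus[C]$ on which the cohomology sheaves of $\calI$ and $\calK$ are locally constant. On this real four-manifold, self-duality of $\calK[9]$ says that $\calH^j(\calK)$ is dual to $\calH^{14-j}(\calK)$. Also $\calH^8(\calI)=0$ there, by (\ref{eq:support}). Hence
\[ \operatorname{rk}\calH^6(\calK)=\operatorname{rk}\calH^8(\calK)=b_8(F_x)=2=b_6(F_x), \]
and (\ref{eq:DT}) forces $\calH^6(\calI)=0$ on this open set.
\end{proof}

\subsection{Intersection Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:ih}]
In the exact sequence
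\[ \mathbb{H}^{i-1}(\Sigma,\calI|_\Sigma)\to H^i_c(M^s)\to IH^i(M)\to\mathbb{H}^i(\Sigma,\calI|_\Sigma) \]
the outer terms vanish for $i\geq10$, by Lemma \ref{lem:boundary}. Dualising, we get $IH^i(M)\cong H^i(M^s)$ for $i\leq8$. By Proposition \ref{prop:Ms} and Theorem \ref{thm:coh}, the dimensions of these groups are the coefficients of $Q(t)+3t^8$. By (\ref{eq:DT}), the group $IH^9(M)$ is a summand of $H^9(\Mt)=0$. Poincar\'e duality for intersection cohomology gives the other degrees.
\end{proof}

Theorems \ref{thm:coh} and \ref{thm:ih} together prove Theorem \ref{thm:main}.

\subsection{Geometric interpretation}
The proof identifies the groups as well as their dimensions. In degrees at most $8$,
\[ IH^*(M)\cong H^*(M^s)\cong H^*(BG)[h]/([\Delta]), \]
so the only relation in this range is the equivariant class of the locus of curves with a triple point. Since $\dim\Sigma=2$, we also get $H^i(M)\cong H^i_c(M^s)\cong IH^i(M)$ for $i\geq10$. These two comparisons with ordinary cohomology were noted in \cite{For21} for $i\leq6$ and $i\geq12$ respectively.

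\begin{thebibliography}{CMGHL}

\bibitem[AC98]{AC98}
E.~Arbarello and M.~Cornalba.
Calculating cohomology groups of moduli spaces of curves via algebraic geometry.
{\em Publ. Math. IH\'ES}, 88:97--127, 1998.

\bibitem[BBD82]{BBD82}
A.~A. Be\u{\i}linson, J.~Bernstein, and P.~Deligne.
Faisceaux pervers.
{\em Ast\'erisque}, 100:5--171, 1982.

\bibitem[BDIKP]{BDIKP}
C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, and T.~P\u{a}durariu.
Cohomology of symmetric stacks.
arXiv:2502.04253.

\bibitem[BT07]{BT07}
J.~Bergstr\"om and O.~Tommasi.
The rational cohomology of $\overline{M_4}$.
{\em Math. Ann.}, 338(1):207--239, 2007.

\bibitem[Bun26]{Bun26}
D.~Bunnett.
Cohomology of GIT and K-moduli spaces of degree-one del Pezzo surfaces.
arXiv:2612.45104.

\bibitem[CLP]{CLP}
S.~Canning, H.~Larson, and S.~Payne.
Extensions of tautological rings and motivic structures in the cohomology of $\overline{\mathcal{M}}_{g,n}$.
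arXiv:2307.08830.

\bibitem[CMGHL]{CMGHL}
S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, and R.~Laza.
Cohomology of the moduli space of cubic threefolds and its smooth models.
{\em Mem. Amer. Math. Soc.}, 282(1395), 2023.

\bibitem[CMJL14]{CMJL14}
S.~Casalaina-Martin, D.~Jensen, and R.~Laza.
Log canonical models and variation of GIT for genus 4 canonical curves.
{\em J. Algebraic Geom.}, 23(4):727--764, 2014.

\bibitem[Del71]{Del71}
P.~Deligne.
Th\'eorie de Hodge, II.
{\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[Del74]{Del74}
P.~Deligne.
Th\'eorie de Hodge, III.
{\em Publ. Math. IH\'ES}, 44:5--77, 1974.

\bibitem[EG98]{EG98}
D.~Edidin and W.~Graham.
Equivariant intersection theory.
{\em Invent. Math.}, 131(3):595--634, 1998.

\bibitem[Fed12]{Fed12}
M.~Fedorchuk.
The final log canonical model of the moduli space of stable curves of genus 4.
{\em Int. Math. Res. Not. IMRN}, (24):5650--5672, 2012.

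\bibitem[For21]{For21}
M.~Fortuna.
Cohomology of the moduli space of non-hyperelliptic genus four curves.
{\em Ann. Inst. Fourier}, 71(2):757--797, 2021. arXiv:1812.03817.

\bibitem[Kie04]{Kie04}
Y.-H. Kiem.
Intersection cohomology of quotients of nonsingular varieties.
{\em Invent. Math.}, 155(1):163--202, 2004.

\bibitem[Kir84]{Kir84}
F.~Kirwan.
{\em Cohomology of quotients in symplectic and algebraic geometry}.
Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Kir85]{Kir85}
F.~Kirwan.
Partial desingularisations of quotients of nonsingular varieties and their Betti numbers.
{\em Ann. of Math. (2)}, 122(1):41--85, 1985.

\bibitem[Kir86]{Kir86}
F.~Kirwan.
Rational intersection cohomology of quotient varieties.
{\em Invent. Math.}, 86(3):471--505, 1986.

\bibitem[Lun75]{Lun75}
D.~Luna.
Adh\'erences d'orbite et invariants.
{\em Invent. Math.}, 29(3):231--238, 1975.

\bibitem[MFK94]{MFK94}
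D.~Mumford, J.~Fogarty, and F.~Kirwan.
{\em Geometric invariant theory}.
Springer-Verlag, Berlin, third edition, 1994.

\bibitem[Rei89]{Rei89}
Z.~Reichstein.
Stability and equivariant maps.
{\em Invent. Math.}, 96(2):349--383, 1989.

\bibitem[Tom05]{Tom05}
O.~Tommasi.
Rational cohomology of the moduli space of genus 4 curves.
{\em Compos. Math.}, 141(2):359--384, 2005.

\end{thebibliography}

\end{document}
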